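\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\classes}{\mathrm{classes}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lev}{\bar{\ell}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The forgotten classes of arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novelli and Schilling classified permutations up to the forgotten relations.
We classify all words. The class of a word is determined by its content and by
two integers read from a lattice path, and we count the classes of every
content. It follows that the forgotten monoid on two or more letters satisfies
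exactly the identities of the bicyclic monoid. We also prove, by a tableau
formula, that the quasi-symmetric generating function of every class is Schur
positive, and we determine when it is a sum of ribbon Schur functions.
\end{abstract}

\maketitle

\section{Introduction}

The Knuth relations are not the only cubic relations under which the
noncommutative elementary symmetric functions commute. The work of Lascoux and
Sch\"utzenberger~\cite{LS} on the plactic monoid leads to a second system,
\begin{equation}
\label{eq:rel}
\left\{
\begin{array}{lll}
aba\equiv baa, & bba\equiv bab & \text{for $a<b$,}\\
acb\equiv bac, & bca\equiv cab & \text{for $a<b<c$.}
\end{array}
\right.
\end{equation}
These are the \emph{forgotten relations}. The quotient of the free monoid on a
totally ordered alphabet by them is the \emph{forgotten monoid}, and its
elements are the \emph{forgotten classes}.

Novelli and Schilling~\cite[Theorem~1]{NS} found the classes that consist of
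permutations. They proved that two elements of $S_n$ are equivalent exactly
when their inversion numbers agree and $1$ and $n$ have the same relative
position in both, which gives $n^2-3n+4$ classes. They also
expanded the quasi-symmetric generating function of each of these classes as a
$0$-$1$ sum of ribbon Schur functions~\cite[Theorem~3]{NS}; such an expansion
had been conjectured by Zabrocki and was obtained independently by Assaf.

The last two relations in~\eqref{eq:rel} enter Assaf's graphs for LLT
polynomials~\cite{Assaf}, and they are a basic example in the theory of
pattern-replacement equivalences on permutations~\cite{LPRW,KZ}.
Blasiak~\cite{Blasiak} studied them in algebras where a word with a repeated
letter is zero. Repeated letters are allowed in the work of
Kirillov~\cite{Kirillov} and of Blasiak and Fomin~\cite{BF}, who generalized
the commutation of the elementary symmetric functions. Blasiak and Fomin also
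considered the monoids in which each triple $a<b<c$ is given either the Knuth
or the forgotten relations, and asked whether all their classes have Schur
positive generating functions~\cite[Problem~6.5]{BF}.

We know of no earlier description of the forgotten classes with repeated
letters, except on two letters, where~\eqref{eq:rel} reduces to the Knuth
relations. The problem cannot be reduced to permutations by standardization,
since $121\equiv211$ while $132\not\equiv312$. Even the inversion number is no
longer invariant. It takes three values on the class
\begin{equation}
\label{eq:example}
\begin{split}
\{&12431,\ 13241,\ 13412,\ 14132,\ 14213,\ 21341,\\
  &21413,\ 24113,\ 41132,\ 41213,\ 42113\}.
\end{split}
\end{equation}

In this paper we describe the whole monoid. To each word we attach two
integers, its \emph{matching number} and its \emph{truncated level}.
Theorem~\ref{thm:main} says that, together with the content, they form a
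complete invariant. It also counts the classes. Suppose that a word has at
least three different letters and some repetition, and let $\mu$ be the smaller
of the multiplicities of its least and greatest letters. Then its
rearrangements form $3(\mu+1)$ classes if there are at least four different
letters and only the least or greatest ones are repeated, and $2(\mu+1)$
classes otherwise. Thus repeating the letter $1$ in a permutation of $n\ge4$
letters leaves six classes in place of $n^2-3n+4$.

We give two applications. By Theorem~\ref{thm:identities}, the forgotten monoid
on any alphabet with at least two letters satisfies the same identities as the
bicyclic monoid. The plactic monoid on an infinite alphabet, by contrast,
satisfies no nontrivial identity~\cite{CKKMO}. Theorem~\ref{thm:schur} gives a
positive Schur expansion for every forgotten class and shows that a positive
ribbon expansion exists exactly when the matching number is at most one. This
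answers the question of Blasiak and Fomin when all triples carry the forgotten
relations. We do not treat mixed choices of triples.

Section~\ref{sec:inv} introduces the invariants, and Section~\ref{sec:rew}
collects the rewritings that we need. The classification, the enumeration and
the canonical elements are in Section~\ref{sec:char}. The applications occupy
Sections~\ref{sec:id} and~\ref{sec:qsym}.

\section{Invariants}
\label{sec:inv}

The relations~\eqref{eq:rel} preserve the number of occurrences of each letter
and depend only on relative order. Powers of a single letter are alone in their
classes. After renaming, we may therefore assume that a word
$w=w_1\cdots w_n$ uses exactly the letters $1,\dots,k$, where $k\ge2$. Its
\emph{content} is $m=(m_1,\dots,m_k)$, where $m_i\ge1$ is the multiplicity
of~$i$. The letters $1$ and $k$ are \emph{extreme}, and the others are
\emph{inner}. We put $p=m_2+\dots+m_{k-1}$.

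An inversion is a pair $i<j$ with $w_i>w_j$, and $\inv(w)$ is the number of
inversions. A factor $xy$ of length two is a \emph{descent} if $x>y$ and a
\emph{weak ascent} if $x\le y$.

The \emph{path} of $w$ starts at height $0$ and has one step for each letter:
$+1$ for $k$, $-1$ for $1$, and $0$ for an inner letter. Its least height $-d$
is called the \emph{floor}. The \emph{matching number} of $w$ is
\begin{equation}
r(w)=m_1-d.
\end{equation}
This is the number of matched pairs when $k$ and $1$ are read as opening and
closing brackets, as in~\cite{LS}, so $0\le r(w)\le\min(m_1,m_k)$. We have
$r(w)>0$ if and only if some $k$ precedes some $1$, and $r(w)<m_1$ if and only
if the path goes below $0$.

Let $w^\circ$ be the subword formed by the inner letters. The \emph{level} of
$w$ is
\begin{equation}
\ell(w)=\inv(w^\circ)+
\bigl|\{\text{horizontal steps strictly above the floor}\}\bigr|,
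\end{equation}
and its \emph{truncated level} is $\lev(w)=\min(\ell(w),\kappa)$, where
\begin{equation}
\kappa=\kappa(m)=
\begin{cases}
\infty & \text{if no letter is repeated,}\\
2 & \text{if an extreme letter is repeated but no inner letter is,}\\
1 & \text{if an inner letter is repeated.}
\end{cases}
\end{equation}

\begin{example}
The path of $41213$ has heights $0,1,0,0,-1,-1$. The inner subword $23$ has no
inversion, the letter $2$ lies above the floor, and $3$ lies on it. Hence
$r=\ell=1$. The set~\eqref{eq:example} consists of all words of content
$(2,1,1,1)$ with these two values.
\end{example}

\begin{remark}
\label{rem:descent}
A descent that involves an inner letter contributes at least $1$ to the level.
Indeed, it is an inversion of $w^\circ$, or an inner letter followed by $1$, or
an inner letter preceded by $k$. In particular, $r(w)=\ell(w)=0$ if and only if
$w$ is weakly increasing.
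\end{remark}

\begin{remark}
\label{rem:perm}
Let $\sigma\in S_k$. If $1$ precedes $k$, then $r(\sigma)=0$, and an inner
letter forms one inversion with the extreme letters if it is above the floor
and none otherwise. If $k$ precedes $1$, then $r(\sigma)=1$, and these numbers
are two and one. Therefore
\begin{equation}
\ell(\sigma)=\inv(\sigma)-(k-1)\,r(\sigma).
\end{equation}
The theorem of Novelli and Schilling quoted in the introduction thus says that
two permutations in $S_k$ are equivalent if and only if they have the same $r$
and $\ell$. We use it in this form.
\end{remark}

\begin{remark}
\label{rem:sharp}
The Sch\"utzenberger involution $\#$ reverses a word and replaces each letter
$x$ by $k+1-x$. It permutes the relations~\eqref{eq:rel}, so it maps classes to
classes. It reverses the content and preserves $\inv(w^\circ)$ and the number
of matched brackets. The path of $\#w$ is a translate of the path of $w$ run
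backwards. Hence $\#$ preserves $r$, $\ell$ and $\kappa$.
\end{remark}

\begin{proposition}
\label{prop:inv}
The statistics $r$ and $\lev$ are constant on forgotten classes.
\end{proposition}

\begin{proof}
Apply one relation to a factor of $w$. The subword of extreme letters changes
only under $1k1\equiv k11$ and $kk1\equiv k1k$, and in these two cases both
sides reach the same least height. So the part of the path that belongs to the
factor always keeps its endpoints and its least height. The floor, and with it
$r$, is unchanged.

For permutations, the relations preserve $\inv$, and Remark~\ref{rem:perm}
finishes the proof. Assume now that $\kappa\le2$. The \emph{contribution} of
the factor is the number of inversions among its inner letters plus the number
of its inner letters above the floor. The rest of the level is nonnegative and
unchanged. It suffices to show that the contributions of the two sides are
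equal or are both at least $\kappa$.

Let $\epsilon=0$ if the path of the factor touches the floor, and $\epsilon=1$
otherwise. For $a<b<c$ the letter $b$ is inner, and the contributions are
\begin{equation}
\begin{array}{|l|cc|cc|}
\hline
 & acb & bac & bca & cab\\ \hline
a>1,\ c<k & 1+3\epsilon & 1+3\epsilon & 2+3\epsilon & 2+3\epsilon\\
a=1,\ c<k & 1+2\epsilon & 1+\epsilon & 2 & 2+\epsilon\\
a>1,\ c=k & 1+\epsilon & 1+2\epsilon & 2+\epsilon & 2\\
a=1,\ c=k & 1 & 1 & \epsilon & \epsilon\\ \hline
\end{array}
\end{equation}
The entries of each pair are equal or both at least $2$.

Finally consider a relation on two letters. If both are extreme, each side
contributes $0$. In $1b1\equiv b11$ and $kkb\equiv kbk$, with $b$ inner, each
side contributes~$1$. In all other cases an inner letter is repeated. Then
$\kappa=1$, and each side contributes at least $1$ by
Remark~\ref{rem:descent}.
\end{proof}

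\begin{proposition}
\label{prop:range}
Let $L=p+\sum_{1<i<j<k}m_im_j$. The values of $(r,\ell)$ on words of content
$m$ are exactly the pairs of integers with $0\le r\le\min(m_1,m_k)$ and
$0\le\ell\le L$.
\end{proposition}

\begin{proof}
The bounds follow from the definitions. The word $1^{m_1-r}(k1)^rk^{m_k-r}$ has
matching number $r$, and its first $k$ starts on the floor. Replace this $k$ by
an arrangement $y$ of one $k$ and all $p$ inner letters. The resulting word has
level $\inv(y)$, which can be any integer from $0$ to $L$.
\end{proof}

\section{Rewritings}
\label{sec:rew}

The relations~\eqref{eq:rel} can be read as two commutation rules, which we use
without further mention. For $a<c$,
\begin{equation}
\label{eq:comm}
\text{$ca$ commutes with $b$ if $a\le b\le c$,}\qquad
\text{$ac$ commutes with $b$ if $a<b<c$.}
\end{equation}

\begin{lemma}
\label{lem:slide}
A word that has a descent is equivalent to a word that ends with a descent, and
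to a word that begins with one. The same holds for weak ascents.
\end{lemma}

\begin{proof}
The left sides in~\eqref{eq:rel} are all the words $xyz$ with $x\le y>z$, and
the right sides are all those with $x>y\le z$. If the last descent of a word is
not at its end, then a weak ascent follows it, and one relation moves the last
descent one place to the right. Repeating this proves the first assertion. The
other three are proved in the same way.
\end{proof}

The next lemma extends~\cite[Lemma~1]{NS} from permutations to words.

\begin{lemma}
\label{lem:first}
Let $C$ be a class of content $m$ and matching number $r$.
\begin{enumerate}
\item If $r>0$, then $C$ contains a word beginning with $k$ and a word ending
with~$1$.
\item If $r<m_1$, then $C$ contains a word beginning with $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length.

(1) By Remark~\ref{rem:sharp} it is enough to find a word beginning with $k$.
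If some word of $C$ has a proper prefix in which a $k$ precedes a $1$, apply
the induction hypothesis to that prefix. Otherwise every word of $C$ ends with
$1$ and none ends with $11$, so none ends with a weak ascent. By
Lemma~\ref{lem:slide}, the words of $C$ are strictly decreasing, and so begin
with $k$.

(2) If some word of $C$ has a proper prefix that contains $k$ and whose path
goes below $0$, apply the induction hypothesis to that prefix. Assume that
there is no such word.

Suppose that $r=0$. The prefix that ends at the first $k$ contains all the
letters $1$ and goes below $0$, so it is the whole word. Thus every word of $C$
ends with $k$, and none ends with a descent. By Lemma~\ref{lem:slide}, the
words of $C$ are weakly increasing, and so begin with $1$.

Suppose that $r>0$. Every word of $C$ has a $k$ before its last position. Its
path therefore stays nonnegative until the last step and ends at $-1$. Choose a
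word of $C$ whose last $k$ is as far to the right as possible. The suffix that
begins with this $k$ leads from a nonnegative height to $-1$, so it contains at
least two letters $1$ and is not strictly decreasing. By Lemma~\ref{lem:slide}
it can be rewritten so as to begin with a weak ascent. As it contains only one
$k$, it then no longer begins with $k$. This contradicts our choice, so this
case does not occur.
\end{proof}

Repeated letters merge classes through the following four equivalences.

\begin{lemma}
\label{lem:five}
For letters $a<b<c<d$,
\begin{align}
aadbc&\equiv aadcb, \label{eq:I1}\\
adbca&\equiv adcba, \label{eq:I2}\\
adcbc&\equiv adbcc, \label{eq:I3}\\
dcbca&\equiv ccbda. \label{eq:I4}
\end{align}
\end{lemma}

\begin{proof}
Each step below applies one relation, or moves $ad$ or $da$
by~\eqref{eq:comm}:
\begin{align*}
aadbc&\equiv abadc\equiv baadc\equiv bacad\equiv acbad\equiv aadcb,\\
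adbca&\equiv bcada\equiv bdaca\equiv bdcaa\equiv cbdaa\equiv cbada
      \equiv adcba,\\
adcbc&\equiv cbcad\equiv ccabd\equiv cacbd\equiv cabdc\equiv bcadc
      \equiv adbcc,\\
dcbca&\equiv dccab\equiv cdcab\equiv cdbca\equiv dbcca\\
     &\equiv dbcac\equiv cdbac\equiv cdacb\equiv ccbda.\qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{prop:extreme}
If $\sigma,\tau\in S_k$ have the same matching number and both have level at
least $2$, then $1\sigma\equiv1\tau$.
\end{proposition}

\begin{proof}
The greatest level in $S_k$ is $\binom{k-1}{2}$, so $k\ge4$. Fix
$r\in\{0,1\}$ and $2\le j<\binom{k-1}{2}$. By Remark~\ref{rem:perm}, it
suffices to find one pair $\sigma,\tau$ with matching number $r$, levels $j$
and $j+1$, and $1\sigma\equiv1\tau$.

When a pattern of $i-1$ distinct letters is extended at a given end, the new
letter can create any number of inversions from $0$ to $i-1$. So among the
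permutations of $N$ letters that begin, or among those that end, with a given
pattern $\pi\in S_t$, the inversion number takes every value from $\inv(\pi)$
to $\inv(\pi)+\binom N2-\binom t2$.

Let $r=0$. Taking $\pi=312$, we find an arrangement $dbc\,Q$ of $2,\dots,k$
with $b<c<d$ and $j$ inversions. By~\eqref{eq:I1}, the pair
$\sigma=1dbc\,Q$, $\tau=1dcb\,Q$ is as required.

Let $r=1$. There is an arrangement $P\,bc1\,Q$ of $1,\dots,k-1$ with $b<c$ and
$j$ inversions. For $j\le k-2$, take
$23\cdots(j+1)\,1\,(j+2)\cdots(k-1)$. For $j>k-2$, take $Q$ empty and choose
$Pbc$ with $j-(k-2)\le\binom{k-2}{2}-1$ inversions, using $\pi=12$. Put
$\sigma=kP\,bc1\,Q$ and $\tau=kP\,cb1\,Q$. Since $1k$ commutes with the letters
of $P$, equation~\eqref{eq:I2} gives
\[
1\sigma\equiv P\,(1kbc1)\,Q\equiv P\,(1kcb1)\,Q\equiv1\tau.\qedhere
\]
\end{proof}

\section{Characterization and canonical elements}
\label{sec:char}

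We can now show that the invariants of Section~\ref{sec:inv} are complete.

\begin{theorem}
\label{thm:main}
Two words are equivalent under the forgotten relations if and only if they have
the same content, the same matching number and the same truncated level. With
$\mu=\min(m_1,m_k)$, the number of classes of content $m$ is
\begin{equation}
\label{eq:count}
\classes(m)=
\begin{cases}
\mu+1 & \text{if $k=2$,}\\
2(\mu+1) & \text{if $k=3$ or $\kappa=1$,}\\
3(\mu+1) & \text{if $k\ge4$ and $\kappa=2$,}\\
k^2-3k+4 & \text{if $\kappa=\infty$.}
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:inv}. Once they are known
to be sufficient, Proposition~\ref{prop:range} gives
$\classes(m)=(\mu+1)(\min(L,\kappa)+1)$, which is~\eqref{eq:count}.

We prove sufficiency by induction on the length. Let $u$ and $v$ have content
$m$, matching number $r$ and the same truncated level. Permutations are covered
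by Remark~\ref{rem:perm}, so assume that some letter is repeated.

\smallskip
\emph{Case 1: an extreme letter is repeated.}
By Remark~\ref{rem:sharp} we may assume that $m_1\ge m_k$, so that $m_1\ge2$.

If $r<m_1$, Lemma~\ref{lem:first} and Proposition~\ref{prop:inv} allow us to
assume that $u=1u'$ and $v=1v'$. The words $u'$ and $v'$ still have extreme
letters $1$ and $k$. The deleted initial point of the path lies above the
floor, so
\[
r(u')=r(v')=r,\qquad \ell(u')=\ell(u),\qquad \ell(v')=\ell(v).
\]
If $u'$ is not a permutation, then $\kappa$ is unchanged, and $u'\equiv v'$ by
induction. If $u'$ is a permutation, then $\kappa(m)=2$. The levels of $u'$ and
$v'$ are then equal or both at least $2$, and $u\equiv v$ by
Remark~\ref{rem:perm} or Proposition~\ref{prop:extreme}.

If $r=m_1$, then $m_1=m_k=r\ge2$, and both paths start and end on the floor. By
Lemma~\ref{lem:first} we may assume that $u=ku'$ and $v=kv'$. Deleting the
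first letter changes neither the extreme letters, nor the levels, nor $\kappa$,
and $r(u')=r(v')=r-1$. Hence $u'\equiv v'$ by induction.

\smallskip
\emph{Case 2: $m_1=m_k=1$ and an inner letter is repeated.}
Here $\kappa=1$ and $r\in\{0,1\}$. By Lemma~\ref{lem:first}, a word of content
$m$ is equivalent to a word $1y$ if $r=0$ and to a word $y1$ if $r=1$, where
$y$ is an arrangement of the letters other than $1$. Both $1y$ and $y1$ have
level $\inv(y)$, which vanishes for only one $y$. This settles level $0$. Let
$V$ be the set of arrangements $y$ that are not weakly increasing. It remains
to show that each of the sets $1V$ and $V1$ lies in a single class.

If $k=3$, then $V$ is itself a class, because $32$ commutes with $2$. Let
$k\ge4$. By Remark~\ref{rem:sharp} we may assume that some letter $c$ with
$3\le c\le k-1$ is repeated. The words of $V$ have extreme letters $2$ and $k$,
and $c$ is a repeated inner letter for them too. Write $r'$ and $\ell'$ for
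their matching number and level. By induction and Remark~\ref{rem:descent}, $V$
is the union of the three classes
\[
V_1:\ r'=0,\ \ell'\ge1;\qquad
V_2:\ r'=1,\ \ell'=0;\qquad
V_3:\ r'=1,\ \ell'\ge1.
\]
A word of $V$ belongs to $V_1$ if all its letters $2$ precede $k$. It belongs
to $V_3$ if $k$ precedes some $2$ and $c$ is involved in a descent. If $I$ is
the weakly increasing arrangement of all the letters other than $1$ and $k$,
then $kI\in V_2$.

Consider first $1V$. Write $I=P\,cc\,Q$, where $P$ consists of all the letters
of $I$ smaller than $c$. In particular $P$ contains every $2$. The word $P1c$
has extreme letters $1$ and $c$ and matching number $0$, so $P1c\equiv1P'$ for
some $P'$ by Lemma~\ref{lem:first}. Thus
\[
1\cdot kI\equiv P\,1kcc\,Q\equiv P\,1ckc\,Q\equiv 1\cdot P'kc\,Q\in 1V_1.
\]
Now write $P=P_0b$, with $b$ a letter. By~\eqref{eq:I3},
\[
1\cdot kI\equiv P_0\,(1kbcc)\,Q\equiv P_0\,(1kcbc)\,Q
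\equiv 1\cdot kP_0\,cbc\,Q\in 1V_3.
\]
So $1V_1$, $1V_2$ and $1V_3$ lie in one class.

Consider next $V1$. Since $c$ is repeated, the last two letters of $I$ exceed
$2$. Write $I=2R\,xe$ with $2<x\le e=k-1$. Then
\begin{align*}
kI\cdot1=(k2)\,R\,x\,(e1)&\equiv R\,(k2)(e1)\,x\equiv R\,ek\,(21x)\\
&\equiv R\,ek\,(1x2)\equiv R\,ex2k\cdot1\in V_11.
\end{align*}
Finally, let $R'$ be obtained from $I$ by deleting one $2$ and two letters $c$.
By~\eqref{eq:I4},
\[
R'kc2c\cdot1\equiv R'cc2k\cdot1,
\]
where $R'kc2c\in V_3$ and $R'cc2k\in V_1$. So $V_11$, $V_21$ and $V_31$ lie in
one class.
\end{proof}

The lexicographically smallest permutation in each class was found
in~\cite[Section~3]{NS}. For the other classes the answer is as follows.

\begin{corollary}
\label{cor:lex}
Suppose that $\kappa\le2$, and let $I$ be the weakly increasing arrangement of
the inner letters. The smallest word in the class with matching number $r$ and
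truncated level $0$ is
\begin{equation}
\label{eq:lex}
1^{m_1-r}\,I\,(k1)^r\,k^{m_k-r}.
\end{equation}
For a class of truncated level $j\in\{1,2\}$, the smallest word is obtained
from~\eqref{eq:lex} by moving the $j$-th letter from the right of $I$ to the
place just after the $\min(r+1,m_k)$-th letter $k$.
\end{corollary}

\begin{proof}
These words have the stated invariants, and they result from choosing each
letter as small as possible. At most $m_1-r$ letters $1$ can come first. The
path is then on the floor, where a $1$ cannot be read. For $j=0$ the best
continuation is $I$, followed by $k$ and $1$ in alternation as long as possible.
For $j\ge1$, continuing with the first $p-j+1$ letters of $I$ would force
$\ell<j$, so the last of these is skipped. The skipped letter must be read
above the floor. There a $1$ is preferable as long as both a $1$ and a further
$k$ remain.
\end{proof}

\begin{corollary}
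On an alphabet of $K\ge3$ letters, the number of forgotten classes of length
$n$ is $n^K/K!+O(n^{K-1})$.
\end{corollary}

\begin{proof}
There are $O(n^{K-2})$ contents that omit a letter or repeat no inner letter,
and each has $O(n)$ classes. Every other content has $2(\min(m_1,m_K)+1)$
classes. The sum of this expression over all $m\in\mathbb{N}^K$ of size $n$ is
the coefficient of $t^n$ in $2(1-t)^{-K}(1-t^2)^{-1}$, which is
$n^K/K!+O(n^{K-1})$.
\end{proof}

\section{Identities of the forgotten monoid}
\label{sec:id}

The \emph{bicyclic monoid} has generators $a,b$ and the single relation that
$ba$ is the unit. Daviaud, Johnson and Kambites~\cite[Theorem~4.1]{DJK} proved
that it satisfies the same semigroup identities as the monoid
$UT_2(\mathbb{T})$ of upper triangular $2\times2$ matrices over the semiring
$(\mathbb{R}\cup\{-\infty\},\max,+)$. The matrices used below are taken from
their paper.

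\begin{theorem}
\label{thm:identities}
The forgotten monoid on any alphabet with at least two letters, finite or
infinite, satisfies exactly the semigroup identities of the bicyclic monoid.
\end{theorem}

\begin{proof}
The submonoid generated by two letters $a<b$ maps onto the bicyclic monoid, so
its identities hold there.

Conversely, let $u$ and $v$ be obtained by substituting words into the two
sides of an identity of the bicyclic monoid. They have the same image under
every morphism to $UT_2(\mathbb{T})$. Fix a letter $a$ and an integer weight
$\varphi$ on letters, extended additively to words, and consider the morphism
\[
x\longmapsto
\begin{pmatrix}\varphi(x)&\delta_x\\-\infty&0\end{pmatrix},
\qquad \delta_a=0,\quad \delta_x=-\infty\text{ for }x\ne a.
\]
The first row of the image of $w$ consists of $\varphi(w)$ and the maximum of
$\varphi(w')$ over all factorizations $w=w'aw''$. Taking for $\varphi$ the
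indicator of a letter $b$, we see that $u$ and $v$ have the same content and
agree on whether some $b$ precedes some $a$. We may assume that at least two
different letters occur. Taking for $\varphi$ the step of the path, or its
negative, we see that $u$ and $v$ agree on the greatest and on the least height
at which each letter starts.

The least starting height of the letter $1$ determines the floor, hence $r$.
The other data determine whether $w^\circ$ is weakly increasing and whether all
its letters are on the floor, that is, whether $\ell=0$. If no inner letter is
repeated, they determine $w^\circ$ and the height of each of its letters, hence
$\ell$. In all cases $\lev(u)=\lev(v)$, and $u\equiv v$ by
Theorem~\ref{thm:main}.
\end{proof}

For instance, Adjan's identity~\cite{Adjan} gives
$xyyx\,xy\,xyyx\equiv xyyx\,yx\,xyyx$ for all words $x$ and $y$.

\section{Applications to quasi-symmetric functions}
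\label{sec:qsym}

For a finite set $C$ of words of length $n$, put
\begin{equation}
F_C=\sum_{w\in C}F_{n,\Des(w)},
\end{equation}
where $\Des(w)=\{i\mid w_i>w_{i+1}\}$ and $F_{n,D}$ is Gessel's fundamental
quasi-symmetric function~\cite{Gessel}. We work with variables $x_1,\dots,x_N$,
where $N\ge n$ is arbitrary. A \emph{factorization} of a word cuts it into $N$
weakly increasing blocks, possibly empty. Its weight is
$\prod_i x_i^{\alpha_i}$, where $\alpha_i$ is the length of block $i$. Then
$F_C$ is the total weight of the factorizations of the words of $C$.

We refer to~\cite[Chapter~7]{Stanley} for the RSK correspondence, the Pieri
rule and ribbons. The ribbon Schur functions $R_D$ of degree $n$, indexed by
$D\subseteq\{1,\dots,n-1\}$, satisfy
\begin{equation}
\label{eq:ribbondef}
\sum_{D\subseteq\{i_1<\dots<i_t\}}R_D=h_{i_1}h_{i_2-i_1}\cdots h_{n-i_t}.
\end{equation}

Fix a content $m$ and a matching number $r$, and let $\nu=(m_1+m_k-r,r)$. Let
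$\T$ be the set of semistandard skew tableaux $T$, of any shape
$\lambda(T)/\nu$, that have $m_i$ entries $i$ for $1<i<k$ and no other entries.
Number the boxes of $T$ from $1$ to $p$ by increasing entries, taking equal
entries from left to right. Let $\rho_i$ be the row of box $i$, put $\rho_0=1$,
and define
\begin{equation}
D(T)=\{p+1-i\mid 1\le i\le p,\ \rho_i>\rho_{i-1}\}.
\end{equation}
We write $\Sigma D$ for the sum of the elements of a set $D$.

\begin{theorem}
\label{thm:schur}
Let $C$ be the forgotten class with content $m$, matching number $r$ and
truncated level $j$. Then
\begin{equation}
\label{eq:schur}
F_C=\sum_{\substack{T\in\T\\ \min(\Sigma D(T),\kappa)=j}}s_{\lambda(T)}.
\end{equation}
Moreover, $F_C$ is a nonnegative combination of ribbon Schur functions if and
only if $r\le1$. In that case
\begin{equation}
\label{eq:ribbon}
F_C=\sum_{\substack{D\subseteq\{m_2,\,m_2+m_3,\,\dots,\,m_2+\dots+m_{k-1}\}\\
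\min(\Sigma D,\kappa)=j}}R_{D\cup J},
\end{equation}
where $J=\emptyset$ if $r=0$ and $J=\{n-1\}$ if $r=1$.
\end{theorem}

For permutations, \eqref{eq:ribbon} is the ribbon expansion of Novelli and
Schilling. As in their proof, Foata's transformation is used to pass from
inversions to the major index.

\begin{proof}
Let $W$ be the set of words with content $m$ and matching number $r$, and let
$W_i$ be the subset of words of level $i$. By Theorem~\ref{thm:main}, $C$ is
the union of the $W_i$ with $\min(i,\kappa)=j$.

Let $\mathcal{E}$ be the set of factorizations of words with $m_1$ letters $1$,
$m_k$ letters $k$, no other letters, and matching number $r$. Write $x^E$ for
the weight of $E\in\mathcal{E}$, and put $d=m_1-r$. The longest weakly
increasing subword of such a word has length $m_k+d$, so the condition on the
matching number says that the insertion tableau has shape $\nu$. There is
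exactly one tableau of shape $\nu$ and content $(m_1,m_k)$. Hence RSK gives
\begin{equation}
\label{eq:rsk}
\sum_{E\in\mathcal{E}}x^E=s_\nu.
\end{equation}
A factorization of a word of $W$ consists of an element $E\in\mathcal{E}$ and
an arbitrary distribution of the inner letters among its blocks. By the Pieri
rule,
\begin{equation}
\label{eq:total}
F_W=s_\nu h_{m_2}\cdots h_{m_{k-1}}=\sum_{T\in\T}s_{\lambda(T)}.
\end{equation}

In each block the inner letters come after the letters $1$ and before the
letters $k$, that is, at the lowest point of the block. Let $M=M(E)$ be the set
of indices of the blocks whose lowest point is on the floor, and let $x_M$ be
the corresponding set of variables. We claim that for all $q\ge0$,
\begin{equation}
\label{eq:key}
\sum_{E\in\mathcal{E}}x^E\,h_q(x_M)=s_{(\nu_1+q,\,r)}.
\end{equation}
Given $E$ and a multiset of $q$ indices from $M$, insert a letter $1$ at the
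lowest point of the corresponding block for each index. The new path has floor
$-d-q$, so its matching number is again $r$, and the inserted steps are those
that first reach the heights $-d-1,\dots,-d-q$. Conversely, take any
factorization with $m_1+q$ letters $1$, $m_k$ letters $k$ and floor $-d-q$, and
delete the steps that first reach these $q$ heights. The remaining path has
floor $-d$, and all deletions take place on its floor. The two operations are
inverse to each other, so~\eqref{eq:key} follows from~\eqref{eq:rsk} with
$m_1+q$ in place of $m_1$.

Level $0$ means that the inner letters appear in weakly increasing order and
lie in blocks indexed by $M$. For given $E$, such a distribution is the same as
a multiset of $p$ indices from $M$. Thus
\begin{equation}
\label{eq:zero}
F_{W_0}=s_{(n-r,r)}.
\end{equation}
The only $T\in\T$ with $D(T)=\emptyset$ has all its boxes in the first row.
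Therefore \eqref{eq:total} and~\eqref{eq:zero} prove~\eqref{eq:schur} when
$\kappa=1$.

Suppose now that no inner letter is repeated. For fixed $E$, a distribution of
the inner letters is a word $y=y_1\cdots y_p$ on $\{1,\dots,N\}$, where $y_i$
is the index of the block containing the letter $i+1$. Its level is
\[
\inv(y)+|\{i\mid y_i\notin M\}|.
\]
Add a symbol $*$, and choose a new total order in which the elements of $M$ are
smaller than $*$ and the other indices are larger. The distribution of $\inv$
on the rearrangements of $y$ is given by a Gaussian multinomial coefficient, so
it does not depend on the order of the alphabet. On these rearrangements the
level is therefore distributed like $\inv(y*)$ in the new order. Foata's
transformation~\cite{Foata} is a bijection on the rearrangements of any word
that fixes the last letter and carries $\maj=\Sigma\Des$ to $\inv$. So the
level is also distributed like $\Sigma\Des(y*)$, taken in the new order.

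Let $S=\{i_1<\dots<i_t\}\subseteq\{1,\dots,p\}$ and put $i_0=0$. The words $y$
with $\Des(y*)\subseteq S$ have total weight
$h_{i_1-i_0}\cdots h_{i_t-i_{t-1}}\,h_{p-i_t}(x_M)$. Multiplying by $x^E$ and
summing over $\mathcal{E}$, we obtain from~\eqref{eq:key} and the Pieri rule
\begin{equation}
\label{eq:subset}
h_{i_1-i_0}\cdots h_{i_t-i_{t-1}}\,s_{(n-i_t-r,\,r)}
=\sum_{\substack{T\in\T\\ D(T)\subseteq S}}s_{\lambda(T)}.
\end{equation}
Indeed, $D(T)\subseteq S$ says that the first $p-i_t$ boxes lie in the first
row and that the others form successive horizontal strips, numbered from left
to right, of sizes $i_t-i_{t-1},\dots,i_1-i_0$. By inclusion--exclusion, the
pairs $(E,y)$ with $\Des(y*)=S$ have total weight
$\sum_{D(T)=S}s_{\lambda(T)}$. Hence
$F_{W_i}=\sum_{\Sigma D(T)=i}s_{\lambda(T)}$ for every $i$, which completes the
proof of~\eqref{eq:schur}.

Let $r\le1$. Since $s_{(a)}=h_a$ and $s_{(a-1,1)}=h_{a-1}h_1-h_a$,
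equation~\eqref{eq:ribbondef} shows that the left side of~\eqref{eq:subset}
equals $\sum_{D\subseteq S}R_{D\cup J}$ for every $S\subseteq\{1,\dots,p\}$. If
no inner letter is repeated, it follows that
$\sum_{D(T)=S}s_{\lambda(T)}=R_{S\cup J}$, and~\eqref{eq:schur}
becomes~\eqref{eq:ribbon}. If $\kappa=1$, let $S$ be the set of partial sums of
$m_2,\dots,m_{k-1}$. Then~\eqref{eq:total} reads
$F_W=\sum_{D\subseteq S}R_{D\cup J}$ and~\eqref{eq:zero} reads $F_{W_0}=R_J$,
which again gives~\eqref{eq:ribbon}.

If $r\ge2$, every $\lambda(T)$ contains $(2,2)$, so no hook occurs in $F_C$. On
the other hand, the coefficient of $s_\lambda$ in $R_D$ counts the standard
tableaux of shape $\lambda$ with descent set $D$, and every $D$ is the descent
set of a tableau of hook shape. As $F_C\ne0$, it is not a nonnegative
combination of ribbon Schur functions.
\end{proof}

\begin{remark}
In the algebra of the forgotten monoid on a finite alphabet, let
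$\mathbf{h}_i$ be the sum of the weakly increasing words of length $i$. The
coefficient of a class $C$ in
$\mathbf{h}_{\alpha_1}\mathbf{h}_{\alpha_2}\cdots$ is the Hall inner product
$\langle F_C,h_\alpha\rangle$. The noncommutative Schur function
$\det(\mathbf{h}_{\lambda_i-i+j})$ of~\cite{BF} therefore equals
$\sum_C\langle F_C,s_\lambda\rangle\,C$, and~\eqref{eq:schur} writes it as an
explicit positive sum of monomials.
\end{remark}

\begin{example}
The $60$ words of content $(2,1,1,1)$ form the following six classes. The fifth
is~\eqref{eq:example}.
\[
\begin{array}{|c|c|c|c|l|}
\hline
r & \lev & \text{smallest word} & \text{size} & F_C\\ \hline
0 & 0 & 11234 & 1 & s_5\\
0 & 1 & 11243 & 4 & s_{41}\\
0 & 2 & 11342 & 15 & s_{41}+s_{32}+s_{311}\\ \hline
1 & 0 & 12341 & 4 & s_{41}\\
1 & 1 & 12431 & 11 & s_{32}+s_{311}\\
1 & 2 & 13421 & 25 & s_{32}+s_{311}+2s_{221}+s_{2111}\\ \hline
\end{array}
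\]
\end{example}

\end{document}
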